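\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{examples*}{Examples}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathfrak H}
\newcommand{\PP}{\mathcal P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
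\DeclareMathOperator{\den}{den}

\begin{document}
\title{Large values of Siegel eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sup-norm of an $L^2$-normalized Siegel Hecke eigenform of degree $n$ and weight $k$ has been conjectured to be $k^{n(n+1)/8+o(1)}$. We prove that this is false in every degree $n\ge3$. The counterexamples come from Miyawaki lifts, exist in all large even weights, and exceed the conjectured exponent by about $n^2/16$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_n=\Sp_{2n}(\Z)$ act on the Siegel upper half-space $\HH_n$, and let $S_k(\Gamma_n)$ be the space of cusp forms of weight $k$. Write $\Lambda_n$ for the lattice of half-integral symmetric matrices of size $n$ and $\Lambda_n^+$ for its positive definite elements. A form $F\in S_k(\Gamma_n)$ has an expansion
\[
F(Z)=\sum_{T\in\Lambda_n^+}a_F(T)e^{2\pi i\tr TZ},\qquad Z=X+iY\in\HH_n .
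\]
By an \emph{eigenform} we mean a nonzero cusp form which is an eigenfunction of all Hecke operators, including the operators $T(p)$.

We denote by $\norm F_q$ the $L^q$-norm of $(\det Y)^{k/2}|F(Z)|$ on $\Gamma_n\backslash\HH_n$, for the invariant measure $(\det Y)^{-n-1}dX\,dY$. The sup-norm problem in the weight aspect asks for the size of $\norm F_\infty/\norm F_2$ when $n$ is fixed and $k\to\infty$.

In degree one Xia~\cite{Xia} proved that this ratio is $k^{1/4+o(1)}$ for eigenforms. In any degree, Das~\cite[Thm.\,1.5]{Das} determined the size of the Bergman kernel, and his result gives
\begin{equation}\label{upper}
\norm F_\infty\ll k^{\frac{3n(n+1)}8}\norm F_2
\end{equation}
for all cusp forms. In the other direction Blomer~\cite{Bl} found Ikeda lifts, in each even degree, for which the ratio is $\gg k^{n(n+1)/8-\epsilon}$. Das and Krishna~\cite{DK} obtained eigenforms with ratio $\gg k^{n(n+1)/8}$ in every degree. To our knowledge no larger exponent was known for eigenforms.

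\subsection{The sup-norm conjecture}
This last exponent has been expected to be the true one:
\begin{equation}\label{conj}\tag{C}
\norm F_\infty\stackrel?=k^{\frac{n(n+1)}8+o(1)}\norm F_2\qquad\text{for all eigenforms }F\in S_k(\Gamma_n).
\end{equation}
This is \cite[Conj.\,1.1]{DK}, where it is traced to a speculation of Blomer~\cite{Bl}. An upper bound with the same exponent is conjectured in \cite[Conj.\,1.3]{Das}.

Several facts support \eqref{conj}. It is Xia's theorem when $n=1$. Blomer~\cite{Bl} proved the upper bound for Saito--Kurokawa lifts under the Lindel\"of hypothesis. Summing the square of \eqref{conj} over an orthonormal basis gives the correct exponent for the Bergman kernel. For the remaining eigenforms of degree two, Comtat, Marzec-Ballesteros and Saha~\cite{CMS} reach the exponent $\frac54$ under GRH, against the predicted $\frac34$.

\subsection{Main result}
The conjecture fails as soon as $n\ge3$. Put
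\[
\delta_n=\frac1{16}\times
\begin{cases}
n(n-2)&\text{if $n$ is even},\\
(n-1)^2&\text{if }n\equiv3\pmod4,\\
(n+1)(n-3)&\text{if }n\equiv1\pmod4.
\end{cases}
\]

\begin{theorem}\label{th:main}
Let $n\ge3$ and $\epsilon>0$. For every sufficiently large even $k$ there is an eigenform $F\in S_k(\Gamma_n)$ such that
\[
\norm F_\infty\gg_{n,\epsilon}k^{\frac{n(n+1)}8+\delta_n-\epsilon}\norm F_2 .
\]
\end{theorem}

\begin{remarks*}
\begin{enumerate}[(i)]
\item The theorem is unconditional. It uses neither Arthur's classification nor the formula conjectured by Ikeda~\cite{Ik2} for the norm of a Miyawaki lift.
\item For large $n$ the exponent is $\frac3{16}n^2+O(n)$, which is one and a half times the exponent in \eqref{conj}. We do not claim that it is optimal.
\item Our forms are lifts, and their large values lie high in the cusp. The proof gives no information in degree two, on tempered eigenforms, or on fixed compact sets.
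\end{enumerate}
\end{remarks*}

The large values are caused by one Fourier coefficient whose index does not depend on $k$. Define the \emph{peak} of $F$ at $T\in\Lambda_n^+$ by
\begin{equation}\label{peak}
\begin{aligned}
\PP(F,T)&:=\max_{Y>0}\,|a_F(T)|(\det Y)^{k/2}e^{-2\pi\tr TY}\\
&\phantom{:}=|a_F(T)|(\det T)^{-k/2}\Bigl(\frac k{4\pi e}\Bigr)^{nk/2}.
\end{aligned}
\end{equation}
The maximum is attained at $Y=\frac k{4\pi}T^{-1}$, and $\norm F_\infty\ge\PP(F,T)$ by Lemma~\ref{lem:lower}.

\begin{theorem}\label{th:r}
Let $1\le r\le n-2$ with $r\equiv n\pmod 2$. There is $T_0\in\Lambda_n^+$ with the following property. For every $\epsilon>0$ and every sufficiently large even $k$, some eigenform $F\in S_k(\Gamma_n)$ in the span of the Miyawaki lifts from degree $r$ satisfies
\[
\PP(F,T_0)\gg_{n,\epsilon}k^{\frac{n(n+1)}8+\frac{r(n-r-1)}4-\epsilon}\norm F_2 .
\]
\end{theorem}

\begin{examples*}
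In the first few degrees the exponents are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccc}
n&3&4&5&6&7\\ \hline
\text{choice of }r&1&2&1&2&3\\
\text{exponent in \eqref{conj}}&3/2&5/2&15/4&21/4&7\\
\text{exponent in Theorem~\ref{th:main}}&7/4&3&9/2&27/4&37/4
\end{array}
\]
\end{examples*}

\subsection{Ikeda lifts and Miyawaki lifts}
Let $I\in S_k(\Gamma_{n+r})$ be an Ikeda lift~\cite{Ik1}, and let $g_1,\dots,g_J$ be an orthonormal basis of $S_k(\Gamma_r)$ consisting of eigenforms. The restriction of $I$ to $\HH_n\times\HH_r$ is a cusp form in each variable, so
\begin{equation}\label{pullback}
I\begin{pmatrix}Z&0\\0&W\end{pmatrix}=\sum_{j=1}^JM_j(Z)g_j(W),\qquad M_j\in S_k(\Gamma_n).
\end{equation}
The $M_j$ are the Miyawaki lifts, introduced by Ikeda~\cite{Ik2}. Each is zero or an eigenform.

We do not study the $M_j$ one at a time. Instead we fix $S\in\Lambda_r^+$ and take the $S$-th Fourier coefficient of \eqref{pullback} in the variable $W$:
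\begin{equation}\label{Psi}
\Psi:=\sum_{j=1}^Ja_{g_j}(S)M_j .
\end{equation}
The Fourier coefficients of $\Psi$ are finite sums of those of $I$, and this makes its norm accessible. The main estimate of the paper is the following.

\begin{proposition}\label{prop:Psi}
Let $n,r$ be as in Theorem~\ref{th:r}. There are $T_0\in\Lambda_n^+$ and $S\in\Lambda_r^+$ such that, for every $\epsilon>0$ and every sufficiently large even $k$, one can choose $I$ so that $\Psi\ne0$ and
\[
\PP(\Psi,T_0)\gg_{n,\epsilon}k^{\frac{n(n+1)}8+\frac{nr}4-\epsilon}\norm\Psi_2 .
\]
\end{proposition}

\subsection{Ideas of proof}
The form $\Psi$ is a Fourier--Jacobi coefficient of $I$ evaluated on the zero section. It is therefore a finite sum of products of fixed theta series of weight $r/2$ by cusp forms of weight $k-r/2$. For instance, if $2S$ is a Gram matrix of $E_8$, then $\Psi$ is the theta series of $E_8$ times a single cusp form.

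Multiplication by a theta series hardly changes the $L^2$-norm, because most of the mass lies where $Y$ is small. It does change the peak. There $Y$ has size $k$, and the invariant size of the theta series is $(\det Y)^{r/4}\asymp k^{nr/4}$. This explains the exponent in Proposition~\ref{prop:Psi}.

A general product of this kind is spread over too many eigenforms to be of use. But $\Psi$ involves only $J\ll k^{r(r+1)/2}$ of them, and passing to one eigenform costs a factor $J^{1/2}$. What remains of the gain is
\[
\frac{nr}4-\frac{r(r+1)}4=\frac{r(n-r-1)}4 .
\]

The work lies in bounding $\norm\Psi_2$. The coefficients of $I$ contain Siegel series, which can be individually very large, so we need their mean square. A Siegel series is by definition a Fourier series on a compact $p$-adic group. Plancherel's formula gives the local bound, and Siegel's mass formula makes it global. This is done in Section~\ref{sec:siegel}. Section~\ref{sec:lifts} contains the facts about lifts that we need, and the proofs are completed in Section~\ref{sec:proofs}.

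Throughout, implied constants may depend on $n$, $r$, the fixed matrices $T_0$ and $S$, and the small parameters $\epsilon$ and $\eta$. They never depend on $k$, on a modular form, or on a prime $p$.

\section{Complements to the main results}

\subsection{Mean values}
Theorem~\ref{th:r} is compatible with the known size of the Bergman kernel. If $F$ runs over an orthonormal basis of $S_k(\Gamma_n)$, then by \cite[Thm.\,1.5]{Das}
\[
\sum_F(\det Y)^k|F(Z)|^2\ll k^{3n(n+1)/4}.
\]
Integrating over $X$ modulo $1$ at $Y=\frac k{4\pi}T_0^{-1}$ gives the same bound for $\sum_F\PP(F,T_0)^2$. The dimension is $\asymp k^{n(n+1)/2}$ for large even $k$. Hence the basis elements with $\PP(F,T_0)\ge k^{n(n+1)/8+\delta}$ make up a proportion $O(k^{-2\delta})$ of the basis. Large peaks at $T_0$ are thus rare, which is why averages over the whole space do not reveal them.

\subsection{Other norms}
The peak is wide enough to affect $L^q$-norms for finite $q$. In degree one this was observed by Blomer, Khan and Young~\cite{BKY}, and it forces polynomial growth for $q>6$. For $n\ge3$ we find polynomial growth already at $q=6$.

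\begin{proposition}
Let $1\le q<\infty$. The eigenforms of Theorem~\ref{th:r} satisfy
\[
\norm F_q\gg k^{\frac{n(n+1)}8\left(1-\frac6q\right)+\frac{r(n-r-1)}4-\epsilon}\norm F_2 .
\]
In particular there are eigenforms with $\norm F_6\gg k^{\delta_n-\epsilon}\norm F_2$.
\end{proposition}

\begin{proof}
Consider the points $X+iY$ with $|x_{ij}|\le\frac12$ and $Y=\frac k{4\pi}T_0^{-1/2}(1+E)T_0^{-1/2}$, where $E$ is symmetric of norm at most $k^{-1/2}$. They form a set of volume $\asymp k^{-3n(n+1)/4}$. For large $k$ it lies in a fixed Siegel set, so it maps to $\Gamma_n\backslash\HH_n$ with bounded multiplicity. For these $E$ we have $\det(1+E)^{k/2}e^{-\frac k2\tr E}\gg1$. H\"older's inequality therefore gives
\[
\int_{X\bmod1}\bigl((\det Y)^{k/2}|F(X+iY)|\bigr)^q\,dX\ge\bigl(c\,\PP(F,T_0)\bigr)^q
\]
with $c=c(n)>0$. Now integrate over $Y$.
\end{proof}

\section{Fourier coefficients and lifts}\label{sec:lifts}

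From now on $n$ and $r$ are as in Theorem~\ref{th:r}, the weight $k$ is large and even, and
\[
d=n+r,\qquad \ell=k-\tfrac d2 .
\]
Thus $d$ is even and $\ell\equiv d/2\pmod2$.

\subsection{A lower bound}
Bounding a sup-norm from below by one Fourier coefficient is a familiar device; see \cite{Xia,Bl} for the weight aspect, \cite{Te} for the level aspect and \cite{BT} for $\GL(n)$. We combine it with a pigeonhole argument.

\begin{lemma}\label{lem:lower}
Let $T\in\Lambda_n^+$.
\begin{enumerate}[(i)]
\item Every $F\in S_k(\Gamma_n)$ satisfies $\norm F_\infty\ge\PP(F,T)$.
\item If $\Psi\neq0$ lies in the span of at most $J$ eigenforms, then this span contains an eigenform $F$ with
\[
\frac{\PP(F,T)}{\norm F_2}\ge J^{-1/2}\,\frac{\PP(\Psi,T)}{\norm\Psi_2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate $F(X+iY)e^{-2\pi i\tr TX}$ over $X$ modulo $1$. For (ii), collect the terms with the same eigenvalues to write $\Psi=\sum F_i$, a sum of at most $J$ mutually orthogonal eigenforms. Then $\PP(\Psi,T)\le\sum\PP(F_i,T)$ and $\sum\norm{F_i}_2\le J^{1/2}\norm\Psi_2$.
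\end{proof}

\subsection{Ikeda lifts}\label{sec:ikeda}
Let $\Lambda_d(\Z_p)=\Lambda_d\otimes\Z_p$, and let $\psi_p$ be a character of $\Q_p$ with kernel $\Z_p$. The Siegel series of a nondegenerate $B\in\Lambda_d(\Z_p)$ is
\begin{equation}\label{siegelseries}
b_p(B,s)=\sum_{N\in\Sym_d(\Q_p)/\Sym_d(\Z_p)}\psi_p(\tr BN)\den(N)^{-s},
\end{equation}
where $\den(N)=[N\Z_p^d+\Z_p^d:\Z_p^d]$. It depends only on the $\GL_d(\Z_p)$-class of $B$. By a theorem of Kitaoka~\cite{Ki} this power series in $x=p^{-s}$ is a polynomial, and
\begin{equation}\label{kitaoka}
b_p(B,s)=\frac{(1-x)\prod_{j=1}^{d/2}(1-p^{2j}x^2)}{1-\xi_p(B)p^{d/2}x}\,\mathcal F_p(B,x).
\end{equation}
Here $\xi_p(B)\in\{0,\pm1\}$, and $\mathcal F_p(B,x)$ is a polynomial which equals $1$ if $p\nmid\det2B$.

For $B\in\Lambda_d^+$ write $(-1)^{d/2}\det2B=\fd_B\ff_B^2$, where $\fd_B$ is a fundamental discriminant (possibly $1$) and $\ff_B\ge1$. Then $\mathcal F_p(B,x)=1$ for all $p\nmid\ff_B$.

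Let $h=\sum c(D)e^{2\pi iDz}$ be a Hecke eigenform in Kohnen's space $S^+_{\ell+1/2}(\Gamma_0(4))$. Let $\alpha_p^{\pm1}$ be the Satake parameters of the corresponding eigenform in $S_{2\ell}(\Gamma_1)$. By Deligne's theorem $|\alpha_p|=1$.

\begin{theorem}[Ikeda~\cite{Ik1}]\label{th:ikeda}
The numbers
\[
A(B)=c(|\fd_B|)\,\ff_B^{\ell-\frac12}\prod_{p\mid\ff_B}\alpha_p^{-\ord_p\ff_B}\mathcal F_p\bigl(B,p^{-\frac{d+1}2}\alpha_p\bigr),\qquad B\in\Lambda_d^+,
\]
are the Fourier coefficients of an eigenform $I\in S_k(\Gamma_d)$. The parameters of its standard $L$-function at $p$ are $1$ and $\alpha_p^{\pm1}p^{\,i-\frac{d+1}2}$ for $1\le i\le d$.
\end{theorem}

That $I$ is also an eigenfunction of $T(p)$ is proved in \cite[Prop.\,4.1]{Ka}. If we put
\[
c(D)=\rho(D)D^{\frac\ell2-\frac14},\qquad\sigma_p(B)=\bigl|\mathcal F_p\bigl(B,p^{-\frac{d+1}2}\alpha_p\bigr)\bigr|^2,
\]
then the formula for $A(B)$ gives
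\begin{equation}\label{A}
|A(B)|^2=(\det2B)^{k-\frac{d+1}2}\,\bigl|\rho(|\fd_B|)\bigr|^2\prod_p\sigma_p(B).
\end{equation}

\subsection{Miyawaki lifts}
The next statement is due to Ikeda~\cite[Thm.\,1.1]{Ik2} for the Hecke algebra of the symplectic group; see also \cite{GH}, and \cite{Ha} for $r=1$. Since we want eigenfunctions of $T(p)$ as well, we carry out the open orbit argument with similitudes.

\begin{proposition}\label{prop:hecke}
Each form $M_j$ in \eqref{pullback} is zero or an eigenform.
\end{proposition}

\begin{proof}
Fix $p$. Let $G_i=\GSp_{2i}(\Q_p)$ act on the symplectic space $V_i$, with similitude character $\nu$, and let $K_i=\GSp_{2i}(\Z_p)$. The spherical Hecke algebra $\mathcal H_i$ is commutative. An element has \emph{degree} $e$ if it is supported where $\ord_p\nu=e$. Write $V_d=V_n\oplus V_r$ and
\[
H=\{(x,y)\in G_n\times G_r:\ \nu(x)=\nu(y)\}\subset G_d .
\]
Then $H/(H\cap K_d)$ is the subset of $G_n/K_n\times G_r/K_r$ on which $\ord_p\nu(x)=\ord_p\nu(y)$. So if $\tau\in\mathcal H_n$ and $\tau'\in\mathcal H_r$ have the same degree, $\tau\otimes\tau'$ is a Hecke operator for $H$.

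\emph{The open orbit.} Let $V'\subset V_n$ be a standard isotropic subspace of dimension $n-r$. Choose an anti-isometry $\iota:V'^\perp/V'\to V_r$ that matches the standard lattices. Then $L=\{v+\iota(v):v\in V'^\perp\}$ is a Lagrangian in $V_d$. Its stabilizer $P\subset G_d$ is a Siegel parabolic. By Witt's theorem the $H$-orbit of $L$ consists of all Lagrangians that meet $V_r$ trivially. Hence $PH$ is dense in $G_d$.

Let $Q\subset G_n$ be the stabilizer of $V'$, and put $q^\flat=\iota q\iota^{-1}\in G_r$ for $q\in Q$. Then $(q,q^\flat)\in H\cap P$, and $q\mapsto q^\flat$ maps $Q\cap K_n$ onto $K_r$.

The adelic lift $\mathbf I$ of $I$ generates an irreducible spherical representation of $G_d$. By the Satake parameters in Theorem~\ref{th:ikeda}, this is the spherical subquotient of a representation induced from an unramified character of $P$. Let $\varphi$ be the spherical vector of the induced representation. Every linear relation among the translates of $\varphi$ then holds for $\mathbf I$ too.

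\emph{A local relation.} Extend $\varphi|_H$ by zero to $G_n/K_n\times G_r/K_r$. The result lies in the space $\mathcal S$ of functions on this set that satisfy
\[
\Phi(qx,q^\flat y)=\omega(q)\Phi(x,y),\qquad q\in Q,
\]
for a certain character $\omega$ trivial on $Q\cap K_n$. Both $\mathcal H_n$ and $\mathcal H_r$ act on $\mathcal S$. As $G_n=QK_n$, an element $\Phi\in\mathcal S$ is determined by $\Phi_0=\Phi(1,\cdot)$, which is bi-invariant under $K_r$.

Let $\tau=\sum t_i\mathbf 1_{q_iK_n}\in\mathcal H_n$ have degree $e$, with $q_i\in Q$. Then
\[
\bigl((\tau\otimes1)\Phi\bigr)_0(y)=\sum_it_i\,\omega(q_i)\,\Phi_0\bigl((q_i^\flat)^{-1}y\bigr)=(u*\Phi_0)(y),
\]
where $u=\sum t_i\omega(q_i)\mathbf 1_{q_i^\flat K_r}$. Since $\tau$ is left invariant under $Q\cap K_n$, the function $u$ belongs to $\mathcal H_r$. Commutativity gives $u*\Phi_0=\Phi_0*u$. Therefore $\tau\otimes1=1\otimes\theta$ on $\mathcal S$, where $\theta(y)=u(y^{-1})$ has degree $-e$. It follows that
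\begin{equation}\label{relation}
(\tau^a\otimes\tau')\varphi=(1\otimes\theta^a\tau')\varphi
\end{equation}
for $a\in\{1,2\}$ and every $\tau'\in\mathcal H_r$ of degree $ae$. Indeed both sides lie in the induced representation and agree on $H$, and $PH$ is dense.

\emph{Conclusion.} By strong approximation, \eqref{pullback} says that $\mathbf I=\sum\mathbf M_j\otimes\mathbf g_j$ on the adelic points of $H$. Let $\lambda_j$ be the character by which $\mathcal H_r$ acts on $\mathbf g_j$. Applying \eqref{relation} to $\mathbf I$ and using the linear independence of the $g_j$, we get
\[
\lambda_j(\tau')\bigl(\tau^a-\lambda_j(\theta)^a\bigr)\mathbf M_j=0 .
\]
If $\lambda_j(\tau')\ne0$ for some $\tau'$ of degree $e$, then $\mathbf M_j$ is an eigenvector of $\tau$. Suppose not. The central element $p$ has degree $2$ and acts trivially, so $\lambda_j$ also vanishes in degree $-e$, and $\lambda_j(\theta)=0$. Taking $a=2$ and $\tau'$ central gives $\tau^2\mathbf M_j=0$. Hecke operators are diagonalizable on cusp forms, so $\tau\mathbf M_j=0$.
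\end{proof}

\subsection{Lifts with a large fixed coefficient}
We first choose the two matrices, and then the form $h$.

\begin{lemma}\label{lem:matrices}
There are $T_0\in\Lambda_n^+$ and $S\in\Lambda_r^+$ such that $(-1)^{d/2}D_0$ is a fundamental discriminant, where $D_0=\det(2T_0)\det(2S)$.
\end{lemma}

\begin{proof}
For $t\ge1$ take the Cartan matrix of type $A_i$ and replace its last diagonal entry by $2t$. The result is even and positive definite, with determinant $2it-i+1$. We take $2T_0$ and $2S$ of this shape and use Dirichlet's theorem.

If $n$ and $r$ are even, the two determinants can be made distinct odd primes. Then $(-1)^{d/2}D_0$ is an odd square-free discriminant. If $n$ and $r$ are odd, the determinants can be made $2p_1$ and $2p_2$, with distinct odd primes $p_1,p_2$ in prescribed classes modulo $4$. Choose these so that $(-1)^{d/2}p_1p_2\equiv3\pmod4$.
\end{proof}

We fix $T_0$, $S$ and $D_0$ for the rest of the paper.

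\begin{lemma}\label{lem:h}
Let $\eta>0$. For every sufficiently large even $k$ there is a Hecke eigenform $h\in S^+_{\ell+1/2}(\Gamma_0(4))$ with
\[
\rho(D_0)=1\qquad\text{and}\qquad\sum_{D\ge1}|\rho(D)|^2D^{-1-\eta/2}\ll1 .
\]
\end{lemma}

\begin{proof}
Let $h$ run over an orthonormal basis of eigenforms, which has $O(\ell)$ elements. Put
\[
\omega_h(D)=\Gamma(\ell-\tfrac12)(4\pi D)^{\frac12-\ell}|c_h(D)|^2 .
\]
For $(-1)^\ell D\equiv0,1\pmod4$, Kohnen's formula for the coefficients of Poincar\'e series \cite[Prop.\,4]{Ko}, with the trivial bound for the Kloosterman sums, gives
\[
\sum_h\omega_h(D)=c_0+O\Bigl(\sum_{c\ge1}\bigl|J_{\ell-\frac12}(\pi D/c)\bigr|\Bigr),
\]
where $c_0>0$ is absolute. We have $|J_v(x)|\le(ex/2v)^v$, so the error is $O(2^{-\ell})$ for $D\le\ell/10$. In particular $\sum_h\omega_h(D_0)\gg1$.

For larger $D$ we use Parseval's formula. An orbit of $\Gamma_0(4)$ has $O(1+y_0^{-1})$ points in the strip $0\le x<1$, $y\ge y_0$ \cite[Lem.\,2.10]{Iw}. Integrating $y^{\ell+1/2}|h|^2$ over this strip gives
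\[
\sum_D\frac{\omega_h(D)}{\Gamma(\ell-\frac12)}\int_{4\pi Dy_0}^\infty e^{-y}y^{\ell-\frac32}\,dy\ll1+y_0^{-1}.
\]
The choice $y_0=\ell/(8\pi D_1)$ yields $\sum_{D\le D_1}\omega_h(D)\ll1+D_1/\ell$.

Together the two estimates show that $\sum_h\sum_{D\le D_1}\omega_h(D)\ll D_1$ for all $D_1\ge1$. Hence
\[
\sum_h\sum_D\omega_h(D)D^{-1-\eta/2}\ll1\ll\sum_h\omega_h(D_0).
\]
So some $h$ satisfies $\sum_D\omega_h(D)D^{-1-\eta/2}\ll\omega_h(D_0)$. This forces $c_h(D_0)\neq0$. After rescaling $h$ we have $\rho(D_0)=1$ and $|\rho(D)|^2=\omega_h(D)/\omega_h(D_0)$.
\end{proof}

\section{Siegel series in mean square}\label{sec:siegel}

Certain Rankin--Selberg series attached to Ikeda lifts were computed exactly by Katsurada and Kawamura~\cite{KK}, by reduction to local sums through the mass formula. We use the same reduction. We need only an upper bound, so no explicit formula for $\mathcal F_p$ is required. Every compact $\Z_p$-module below carries its Haar probability measure.

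\subsection{A local estimate}

\begin{lemma}\label{lem:plancherel}
Uniformly in $p$ and in $\alpha_p$ on the unit circle,
\[
\int_{\substack{B\in\Lambda_d(\Z_p)\\ p\mid\det2B}}\sigma_p(B)\,dB\ll\frac1p .
\]
In particular the integral of $\sigma_p$ over all of $\Lambda_d(\Z_p)$ is $O(1)$.
\end{lemma}

\begin{proof}
Choose $s$ with $p^{-s}=p^{-\frac{d+1}2}\alpha_p$. At this point the factor in front of $\mathcal F_p$ in \eqref{kitaoka} has modulus $\gg1$. Hence
\[
\sigma_p(B)\ll1+|b_p(B,s)-1|^2 .
\]
The set where $p\mid\det2B$ has measure $O(1/p)$, which accounts for the first term.

The functions $B\mapsto\psi_p(\tr BN)$ in \eqref{siegelseries} are distinct characters of $\Lambda_d(\Z_p)$. For nondegenerate $B$, the partial sum over $\den(N)\le p^t$ equals $b_p(B,s)$ once $t$ is large. Orthogonality and Fatou's lemma give
\[
\int_{\Lambda_d(\Z_p)}|b_p(B,s)-1|^2\,dB\le\sum_{N\ne0}\den(N)^{-d-1}.
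\]
A class $N$ is determined by the lattice $L_N=\{v\in\Z_p^d:Nv\in\Z_p^d\}$, of index $\den(N)$, together with a symmetric $\Q_p/\Z_p$-valued pairing on $\Z_p^d/L_N$. Suppose this quotient is $\bigoplus\Z/p^{a_i}$ with $a_1\ge\dots\ge a_d\ge0$. There are $O(p^{\sum(d+1-2i)a_i})$ lattices of this type \cite[Ch.\,V, \S2]{Mac}, and each quotient has $p^{\sum ia_i}$ symmetric pairings. Therefore
\[
\sum_{N\ne0}\den(N)^{-d-1}\ll\sum_{(a_i)\ne0}p^{-\sum ia_i}\ll\frac1p .\qedhere
\]
\end{proof}

\subsection{Matrices with a fixed corner}
Put $\Delta=\det2S$. For $T\in\Lambda_n$ and $R\in M_{n,r}(\Z)$ define
\[
B(T,R)=\begin{pmatrix}T&R/2\\R^t/2&S\end{pmatrix},\qquad
U(T,R)=2\Delta\bigl(T-\tfrac14RS^{-1}R^t\bigr).
\]
The matrix $U(T,R)$ is integral and symmetric. It is positive definite exactly when $B(T,R)$ is, and
\begin{equation}\label{det}
\det2B(T,R)=\Delta^{1-n}\det U(T,R).
\end{equation}
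Let $g=\left(\begin{smallmatrix}G&G'\\0&1\end{smallmatrix}\right)$ with $G\in\GL_n(\Z)$ and $G'\in M_{n,r}(\Z)$. The substitution $B\mapsto gBg^t$ preserves the corner $S$ and acts by
\begin{equation}\label{action}
(U,R)\longmapsto(GUG^t,\ GR+2G'S).
\end{equation}
The same definitions and formulas apply over $\Z_p$.

For nondegenerate $U\in\Sym_n(\Z_p)$, let $w_p(U)$ be the maximum of $\sigma_p(B(T,R))$ over the pairs $(T,R)$ over $\Z_p$ with $U(T,R)=U$. If there is no such pair, put $w_p(U)=0$. By \eqref{action} only the class of $R$ modulo $M_{n,r}(\Z_p)\cdot2S$ matters, and $w_p$ is invariant under $\GL_n(\Z_p)$. Let
\[
\mu_p(j)=\int_{\ord_p\det U=j}w_p(U)\,dU .
\]

\begin{lemma}\label{lem:corner}
We have $\sum_{j\ge0}\mu_p(j)\ll1$ for all $p$, and $\sum_{j\ge1}\mu_p(j)\ll1/p$ for $p\nmid2\Delta$.
\end{lemma}

\begin{proof}
The $\GL_r(\Z_p)$-orbit of $S$ in $\Lambda_r(\Z_p)$ is open. For $p\nmid2\Delta$ its measure is at least $3^{-r}$. Indeed it contains every matrix whose $r$ successive Gauss pivots are units in suitable square classes, and each of these conditions has probability $\frac12(1-\frac1p)$. So the orbit has measure $\gg1$ for all $p$. Integrating over the matrices whose corner lies in this orbit, we find
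\begin{equation}\label{slice}
\iint\phi\bigl(B(T,R)\bigr)\,dT\,dR\ll\int_{\Lambda_d(\Z_p)}\phi(B)\,dB
\end{equation}
for every $\GL_d(\Z_p)$-invariant function $\phi\ge0$.

There are at most $\Delta^n$ classes of $R$ modulo $M_{n,r}(\Z_p)\cdot2S$. For fixed $R$ the map $T\mapsto U(T,R)$ is affine and injective, and it does not increase measure. Bounding the maximum in $w_p$ by the sum over these classes gives
\[
\mu_p(j)\le\Delta^n\iint_{\ord_p\det U(T,R)=j}\sigma_p\bigl(B(T,R)\bigr)\,dT\,dR .
\]
Now sum over $j$ and apply \eqref{det}, \eqref{slice} and Lemma~\ref{lem:plancherel}.
\end{proof}

\subsection{A global estimate}
For positive definite $U\in\Sym_n(\Z)$ let
\[
\mathcal A(U)=\max\Bigl\{|A(B)|^2(\det2B)^{\frac{d+1}2-k}:\ B=B(T,R),\ U(T,R)=U\Bigr\},
\]
where now $(T,R)$ is taken over $\Z$ and the maximum of the empty set is $0$. By \eqref{A} and \eqref{action}, this is finite and depends only on the $\GL_n(\Z)$-class $[U]$.

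\begin{proposition}\label{prop:mean}
For $\eta>0$ and every Hecke eigenform $h$,
\[
\sum_{[U]}\frac{\mathcal A(U)}{|\Aut U|\,(\det U)^{\frac{n+1}2+\eta}}\ll\sum_{D\ge1}\frac{|\rho(D)|^2}{D^{1+\eta/2}} .
\]
\end{proposition}

\begin{proof}
Let $E=\det U$. Siegel's mass formula~\cite{Si} states that the sum of $|\Aut U'|^{-1}$ over the classes $U'$ in the genus of $U$ equals $c_nE^{\frac{n+1}2}\prod_p\beta_p(U)^{-1}$. Here $c_n>0$ depends only on $n$, and for large $t$
\[
\beta_p(U)=\tfrac12\,p^{-tn(n-1)/2}\,\#\{G\in\GL_n(\Z/p^t):\ GUG^{t}\equiv U\bmod p^t\}.
\]
Since $n\ge3$, we have $\beta_p(U)=1+O(p^{-2})$ for $p\nmid2E$. For any $p$, the orbit $\mathcal O_p(U)$ of $U$ under $\GL_n(\Z_p)$ is a union of residue classes modulo a large power of $p$. The orbit-stabilizer formula then gives
\[
\beta_p(U)^{-1}=2\prod_{i=1}^n(1-p^{-i})^{-1}\vol\mathcal O_p(U)\le C\vol\mathcal O_p(U),
\]
with an absolute constant $C$.

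By \eqref{det}, $\mathcal A(U)$ vanishes unless $E=\Delta^{n-1}|\fd|\ff^2$ with $\fd$ a fundamental discriminant of sign $(-1)^{d/2}$ and $\ff\ge1$. In that case \eqref{A} shows that
\[
\mathcal A(U)\le\bigl|\rho(|\fd|)\bigr|^2\prod_{p\mid2\Delta E}w_p(U).
\]
The right side depends only on the genus of $U$. A genus of determinant $E$ is determined by its orbits at the primes dividing $2\Delta E$. Summing over all choices of these orbits, we obtain
\[
\sum_{[U],\ \det U=E}\frac{\mathcal A(U)}{|\Aut U|}\ll\bigl|\rho(|\fd|)\bigr|^2E^{\frac{n+1}2}\prod_{p\mid2\Delta E}C\mu_p(\ord_pE).
\]
Divide by $E^{\frac{n+1}2+\eta}$ and sum over $\ff$ with $\fd$ fixed. The result is at most a constant times
\[
\frac{|\rho(|\fd|)|^2}{|\fd|^{\eta}}
\prod_{p\mid2\Delta\fd}\Bigl(C\sum_{j\ge\ord_p\fd}\mu_p(j)\Bigr)
\prod_{p\nmid2\Delta\fd}\Bigl(1+Cp^{-2\eta}\sum_{j\ge1}\mu_p(j)\Bigr).
\]
By Lemma~\ref{lem:corner} the second product is bounded. In the first, each prime dividing $2\Delta$ contributes $O(1)$ and each other prime contributes $O(1/p)$. As $\fd$ is square-free away from $2$, the first product is $\ll|\fd|^{-1+\eta/2}$. It remains to sum over $\fd$.
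\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:Psi}}
Let $\eta=2\epsilon/n$. Take $T_0$ and $S$ from Lemma~\ref{lem:matrices} and $h$ from Lemma~\ref{lem:h}, and let $I$ be the Ikeda lift of $h$. By \eqref{pullback} and \eqref{Psi},
\begin{equation}\label{aPsi}
a_\Psi(T)=\sum_{R\in M_{n,r}(\Z)}A\bigl(B(T,R)\bigr),
\end{equation}
where $A(B)=0$ unless $B$ is positive definite.

\medskip
\emph{The peak.} Take $T=T_0$. The matrix $B(T_0,0)$ has fundamental discriminant and $\rho(D_0)=1$, so the term $R=0$ equals $D_0^{\frac k2-\frac{d+1}4}$.

The other $R$ for which $B(T_0,R)>0$ form a finite set independent of $k$. For each of them $RS^{-1}R^t$ is nonzero and positive semidefinite, so the integer $\det2B(T_0,R)$ is at most $D_0-1$. For these matrices the factors $\rho(|\fd_B|)$ in \eqref{A} are bounded by Lemma~\ref{lem:h}, and the factors $\sigma_p(B)$ are bounded because $|\alpha_p|=1$. Hence
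\[
a_\Psi(T_0)=D_0^{\frac k2-\frac{d+1}4}\Bigl(1+O\bigl((1-D_0^{-1})^{k/2}\bigr)\Bigr).
\]
In particular $\Psi\ne0$ for large $k$. Since $D_0=2^n\Delta\det T_0$, formula \eqref{peak} gives
\begin{equation}\label{peakPsi}
\PP(\Psi,T_0)^2\asymp(2^n\Delta)^k\Bigl(\frac k{4\pi e}\Bigr)^{nk}.
\end{equation}

\medskip
\emph{The norm.} On Siegel's fundamental domain we have $|x_{ij}|\le\frac12$, the matrix $Y$ is Minkowski reduced, and $Y\ge c\,1_n$ for some $c=c(n)>0$; see \cite[\S\S2--3]{Kl}. Let $\mathcal R$ be the Minkowski domain. By Parseval's formula,
\[
\norm\Psi_2^2\le\int_{\substack{Y\in\mathcal R\\ Y\ge c1_n}}\sum_T|a_\Psi(T)|^2e^{-4\pi\tr TY}(\det Y)^{k-n-1}\,dY .
\]
Put
\[
e_R=\exp\bigl(-\tfrac\pi2\tr(RS^{-1}R^tY)\bigr),\qquad\vartheta(Y)=\sum_Re_R .
\]
In the range $Y\ge c1_n$ we have $\vartheta(Y)\ll1$. Moreover $e^{-2\pi\tr TY}=e_R\,e^{-\frac\pi\Delta\tr U(T,R)Y}$ for every $R$. Applying the Cauchy--Schwarz inequality to \eqref{aPsi} with the weights $e_R$, we get
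\[
|a_\Psi(T)|^2e^{-4\pi\tr TY}\le\vartheta(Y)\sum_Re_R\,\bigl|A(B(T,R))\bigr|^2e^{-\frac{2\pi}\Delta\tr U(T,R)Y}.
\]
We sum over $T$, using that $T\mapsto U(T,R)$ is injective for each $R$. Write $U_1=U/(2\Delta)$, so that \eqref{det} reads $\det2B=2^n\Delta\det U_1$. Then
\[
\sum_T|a_\Psi(T)|^2e^{-4\pi\tr TY}\le\vartheta(Y)^2\sum_{U>0}\mathcal A(U)\,(2^n\Delta\det U_1)^{k-\frac{d+1}2}e^{-4\pi\tr U_1Y}.
\]

On the domain of integration $\det Y\gg1$. Since $r<n+1$, we may therefore bound $\vartheta(Y)^2$ by a constant times $(\det Y)^{\frac{n+1-r}2+\eta}$. After this we drop the condition $Y\ge c1_n$. The integrand is now invariant under $\GL_n(\Z)$. Unfolding, with $s=k-\frac r2+\eta$, gives
\[
\norm\Psi_2^2\ll(2^n\Delta)^k\sum_{[U]}\frac{\mathcal A(U)}{|\Aut U|}(\det U_1)^{k-\frac{d+1}2}\int_{Y>0}e^{-4\pi\tr U_1Y}(\det Y)^{s-\frac{n+1}2}\,dY .
\]
The integral is Siegel's gamma integral, equal to
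\[
\pi^{\frac{n(n-1)}4}(4\pi)^{-ns}(\det U_1)^{-s}\prod_{j=0}^{n-1}\Gamma\bigl(s-\tfrac j2\bigr).
\]
The total exponent of $\det U_1$ is $k-\frac{d+1}2-s=-\frac{n+1}2-\eta$. So the sum over $[U]$ is $O(1)$ by Proposition~\ref{prop:mean} and Lemma~\ref{lem:h}. Stirling's formula in the form $\Gamma(k+a)\asymp(k/e)^kk^{a-\frac12}$ now yields
\begin{equation}\label{normPsi}
\norm\Psi_2^2\ll(2^n\Delta)^k\Bigl(\frac k{4\pi e}\Bigr)^{nk}k^{-\frac{n(n+1)}4-\frac{nr}2+n\eta}.
\end{equation}
Comparing \eqref{peakPsi} and \eqref{normPsi} proves the proposition. \qed

\subsection{Proof of Theorem~\ref{th:r}}
By \eqref{Psi} and Proposition~\ref{prop:hecke}, the form $\Psi$ lies in the span of at most $J=\dim S_k(\Gamma_r)$ eigenforms, all of them Miyawaki lifts. We have $J\ll k^{r(r+1)/2}$; see~\cite{Kl}. Lemma~\ref{lem:lower}(ii) and Proposition~\ref{prop:Psi} provide an eigenform $F$ in this span with
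\[
\frac{\PP(F,T_0)}{\norm F_2}\gg k^{\frac{n(n+1)}8+\frac{nr}4-\frac{r(r+1)}4-\epsilon}.
\]
This is the required bound. \qed

\subsection{Proof of Theorem~\ref{th:main}}
If $n$ is even, let $r$ be the even one of the two integers $\frac n2-1$ and $\frac n2$. If $n\equiv3\pmod4$, let $r=\frac{n-1}2$. If $n\equiv1\pmod4$, let $r=\frac{n-3}2$. In each case $1\le r\le n-2$, $r\equiv n\pmod2$ and $r(n-r-1)/4=\delta_n$. The theorem follows from Theorem~\ref{th:r} and Lemma~\ref{lem:lower}(i). Since $\delta_n\ge\frac14$, the conjecture \eqref{conj} is false for every $n\ge3$. \qed

\end{document}
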